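\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def \be {\begin{equation}}
\def \ee {\end{equation}}
\def \e {\epsilon}
\def \Prob {{\rm Prob}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\medskip}

\begin{document}
\begin{frontmatter}
\title{Crossover of a Sandpile with Sticky Grains to the Oslo Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universality class of undirected sandpiles with sticky grains has so
far been argued from simulations. We study the Mohanty--Dhar model on an
open chain of $L$ sites, with a small sticking probability $\e$. We prove
that it has a steady state, and that with probability tending to one its
configurations and avalanches coincide with those of the abelian Oslo
model. This holds for $\e^{-1/2}\le L\le\e^{-b}$ with any $b<19/28$, and so
reaches a power of $1/\e$ beyond the crossover length, which we show to be
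$\e^{-2/3}$. Throughout this range the mean avalanche size is proportional
to the square of the avalanche width, contrary to the proposed crossover to
directed percolation. The limit $L\to\infty$ at fixed $\e$ remains open.
\end{abstract}
\end{frontmatter}

Sandpiles have served as the basic examples of self-organized criticality
since the work of Bak, Tang and Wiesenfeld (BTW) \cite{btw}, and a
long-standing question is which features of the toppling rule decide the
avalanche exponents. For stochastic rules, such as those of the Manna
\cite{manna} and Oslo \cite{oslo} models, two answers have competed. One is
directed percolation (DP). The other is DP with a conserved field (C-DP),
which is also the class of an elastic string at depinning \cite{qew,gdm}.

Mohanty and Dhar \cite{md02} proposed that the deciding feature is
stickiness: a site above threshold may fail to topple, and then waits for
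another grain. They argued that the deterministic and Manna fixed points
are unstable to this perturbation, and that the flow from both ends at DP.

Bonachela et al. \cite{bonachela} found C-DP exponents in simulations of the
undirected model at fixed energy. Mohanty and Dhar \cite{md07} replied with
longer simulations of the driven one-dimensional pile, which favored DP.
Simulations near a wall \cite{wall} again favored C-DP, which is now the
prevailing view. All of this evidence is numerical or heuristic, and the two
classes are hard to separate numerically \cite{gdm,basu}. Rigorous work on
stochastic piles, such as \cite{hrr,hjjm}, rests on the abelian property,
which the sticky pile lacks.

In this paper we determine rigorously how the one-dimensional undirected
pile leaves the deterministic point. We first define the models and list
the results. We then prove that the steady state exists and bound its
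heights and its mass. Finally we show that the events which break the
abelian property are rare, and couple the two models.

We begin with the definitions. Each site $x=1,\dots,L$ has a height
$h(x)\ge0$, and grains sent to the sinks $0$ and $L+1$ are lost. An
avalanche starts when a grain is added at a uniformly chosen site. A site
that has just received at least one grain, and has height at least 2, makes
one {\it trial} in the next time step. With probability $p=1-\e$ it topples,
sending one grain to each neighbor. Otherwise it {\it sticks}, and does
nothing until it receives another grain. All trials of a step are made in
parallel, and the next grain is added when no trial is due. This is the
undirected model of \cite{md02,md07} with bulk dissipation $\delta=0$, and
with open boundaries in its place.

In the Oslo pile, each site has a threshold, redrawn after each of its
topplings, which is 3 with probability $\e$ and 2 otherwise. In each step,
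every site at or above its threshold topples once. The drive and the
boundaries are as before. Between avalanches the heights form a Markov chain
on $\{0,1,2\}^L$, in which a site of height 2 has threshold 3. For $\e=1/2$
this is the bulk-driven model simulated in \cite{gdm}. At $\e=0$ both piles
reduce to the BTW model. (A crossover from BTW to Oslo behavior was seen
numerically in \cite{bengrine}, for rare low thresholds.)

Let $\Delta$ be the lattice Laplacian, and let
\[
G(x,y)=\frac{\min(x,y)\,(L+1-\max(x,y))}{L+1}
\]
be the inverse of $-\Delta$. Let $u(x,y)$ be the mean number of topplings
at $y$ when a grain is added at $x$ in the steady state of the sticky pile.
Put $q=2+\sum_x(h(x)-1)$. For all sufficiently small $\e$, we prove the
following.

\begin{itemize}
\item[i)] If $\e L\le1/2$, each pile has a unique steady state, and its mean
height is finite.

\item[ii)] Fix $B,D,\eta>0$, and let $L\le\e^{-B}$. In the steady state of
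the Oslo pile, with probability at least $1-\e^D$,
\[
\e^{\eta}\,L\e^{2/3}\le q\le\e^{-\eta}\,(1+L\e^{2/3}).
\]

\item[iii)] Fix $2/3<b<19/28$ and $0<c<19/4-7b$, and let
$\e^{-1/2}\le L\le\e^{-b}$. The two piles, each in its own steady state, can
be coupled so that, with probability at least $1-\e^c$, they have the same
heights and their next avalanches consist of the same topplings at the same
time steps.

\item[iv)] Under the assumptions of iii),
$\sum_{x,y}|u(x,y)-G(x,y)|\le\e^cL^3$.
\end{itemize}

Result ii) identifies the crossover length $L_c=\e^{-2/3}$. Up to factors
$\e^{\pm\eta}$, a shorter pile holds only a bounded number of grains more
than the BTW pile, while a longer one has an excess density $\e^{2/3}$,
independent of $L$. The exponent is the one familiar from collective pinning
by dilute weak obstacles \cite{labusch}. Result iii) is the main one. It
holds up to $L/L_c=\e^{-(b-2/3)}\to\infty$, where an avalanche contains on
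average about $\e L^2/12\gg1$ sticking events.

Result iv) gives a direct test of DP scaling. Define the mean size and the
width of avalanches by
\[
\chi=\frac1L\sum_{x,y}u(x,y),\qquad
\xi^2=\frac{\sum_{x,y}(x-y)^2u(x,y)}{\sum_{x,y}u(x,y)} .
\]
Summing $G$ gives $\chi\sim L^2/12$ and $\xi^2\sim L^2/15$, so that
\be
\chi/\xi^2\to5/4
\label{ratio}
\ee
uniformly in the range of iii). A crossover to DP at $L_c$ would instead
make this ratio diverge as $(\xi/L_c)^{\gamma/\nu_\perp-2}$. The exponent is
$0.0766$, by the series values $\gamma=2.277730$ and $\nu_\perp=1.096854$
\cite{jensen}. Only this comparison uses scaling theory or numerical input.

We now set up the proofs. The letter $C$ denotes absolute constants,
$\eta>0$ is small and fixed, and rounding to integers is ignored. A
quantity is {\it polynomial} if it is at most a fixed power of $1/\e$. An
event is {\it negligible} if its probability is smaller than every power of
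$\e$, uniformly in the polynomial parameters. We discard polynomially many
negligible events without comment. We write $X\prec Y$ if $X>\e^{-\eta}Y$ is
negligible for every $\eta>0$.

In one step a site receives nothing, one grain (a {\it single}) or two (a
{\it double}). The added grain counts as a single. In both piles the toppled
sites form an interval around the source, so {\it the first arrival at any
site in an avalanche is a single}. In the sticky pile, sites making trials in
the same step have equal parity, so neighbors never act together. If a site
does not stick, a single lowers a positive height by one and raises 0 to 1,
while a double leaves the height unchanged. Hence, for initial heights $h_0$,
\be
h(x)\le\max(h_0(x),1)+2\,(\text{number of sticks at }x).
\label{gain}
\ee

The {\it charge} of an interval is its sum of $h-1$. Call a configuration
{\it allowed} if every interval has charge at least $-1$; compare
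\cite{dhar90}. Additions preserve this property. So does a toppling at $x$:
apart from $\{x\}$, it lowers only the charges of intervals ending at $x$,
by one, and these were at least 0.

The configuration $h\equiv1$ can be reached from any other. To do so, add
grains at sites of height at least 2, with no sticks and no new thresholds 3,
until no such site is left, and then fill the zeros. So each pile has at most
one steady state, and it is carried by allowed configurations. For these,
$q\ge1$, and no interval has charge above $q$.

Define the {\it profile} $W=-G(h-1)$. It vanishes at the sinks and satisfies
$\Delta W=h-1$. A toppling at $x$ raises $W(x)$ by one, and an addition at $y$
subtracts $G(\cdot,y)$. Since $\sum_x(Gh)(x)\ge0$ falls by one at each
toppling, all avalanches end. The slopes of $W$ sum to zero, so in an allowed
configuration
\be
|\nabla W|\le q,\qquad |W(x)|\le q\,d(x),\qquad d(x)=\min(x,L+1-x).
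\label{slope}
\ee
A toppling from height $h'$ lowers the energy
$\mathcal E=\frac12\sum(\nabla W)^2$ by $h'-2$.

A {\it run} is a sequence of $n$ avalanches, with subscripts $0$ and $n$
for its start and end. Let $a(x)$ and $U(x)$ count its additions and
topplings, and put $P=W_0-Ga$. Then $W_n=P+U$. From now on runs start from
allowed configurations, except in the proof of i). Since $q_n\le q_0+n$ and
$G(x,y)\le d(x)$, Eq.~(\ref{slope}) gives
\be
U(x)\le(q_0+n)(L+1).
\label{upper}
\ee
For a uniform site $y$, the mean of $G(x,y)/d(x)$ is at least $1/4$. So for
$n\ge\e^{-\eta}$, Hoeffding's inequality gives, outside a negligible event,
\be
P\le(q_0-n/8)\,d,\qquad U\ge(n/8-q_0-q_n)\,d.
\label{lower}
\ee
In particular, every site topples in a sufficiently long steady-state run.

Now perform the topplings one at a time, and follow the energy of $P$ plus
the topplings made so far. The Laplacian of this function is at least $h-1$,
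and $|\nabla P|\le q_0+n$. Therefore
\be
\sum_{\rm topplings}(h'-2)\le\tfrac12(L+1)(q_0+n)^2 .
\label{energy}
\ee

Both piles can be run with the same random numbers. Take independent
integers $F(x,j)\ge0$ with $\Prob(F\ge k)=\e^k$, for all $j\in\mathbb Z$.
After its $j$-th toppling in the run ($j\ge0$), the sticky site $x$ sticks
$F(x,j)$ times before it topples again. If $F(x,j)\ge1$, we put a {\it mark}
at the point $(x,P(x)+j)$ of the plane. Given $h_0$ and the additions, these
points are marked independently with probability $\e$. A {\it line} is an
affine function that differs from $P$ by integers.

For the Oslo pile, the {\it obstacles} are the marks, together with the
points $(x,P(x))$ with $h_0(x)=2$. A site has threshold 3 exactly when it sits
on an obstacle. Call a function $V$ {\it stable} if $V-P$ is integer, $V\ge0$
at the sinks, and $\Delta V(x)$ is at most 1 on obstacles and at most 0
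elsewhere. A site cannot topple past a stable function that lies above it
and its neighbors. This gives the standard least action principle
\cite{least}:
\be
W_n\text{ is the smallest stable function that is }\ge P.
\label{lap}
\ee
In particular, the addition operators of the Oslo pile commute \cite{dhar04}.

We turn to the proof of i), which needs an argument only for the sticky
pile. A {\it round} of $x$ is an addition at $x$, or a step in which a neighbor
of $x$ makes a trial, together with any resulting trial of $x$. It is
{\it two-sided} if both neighbors make trials, and {\it one-sided} otherwise.
Every avalanche that reaches $x$ contains a one-sided round of $x$.

Let $Y\in\{-1,0,1,2\}$ be the change of $h(x)$ in a round begun at positive
height. In a one-sided round, $Y\le1$, and $Y=-1$ with probability at least
$p^2$. In a two-sided round, the gain from doubles almost cancels the loss
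from singles:
\be
\langle Y\rangle=2\e p^2+2p\e(\e-p)=2p\e^2,\qquad \Prob(Y\ne0)\le3\e .
\label{drift}
\ee

Let $M=\sum h$, and consider one avalanche, with $s$ topplings. A round
changes $h^2$ by at most $2hY+4$. The mean number of rounds, over all sites,
is at most $1+2\langle s\rangle/p$. With probability $p^3$, a two-sided round
ends in a toppling from height $h+2$. So the mean change of $\sum h^2$ is at
most
\[
-\frac{2(2p-1)M}{L}+5\e^2\Big\langle\sum_{\rm topplings}(h'-2)\Big\rangle
+9\langle s\rangle+4 .
\]
The added grain raises $\mathcal E$ by at most $LM/2+L$, and $\sum Gh$ by at
most $L^2$. Hence, for $\e L\le1/2$, the mean change of the nonnegative
function $\sum h^2+5\e^2\mathcal E+9\sum Gh$ is at most $-M/L+CL^2$. Foster's
criterion and the accompanying moment bound \cite{meyn} give a steady state
with
\be
\langle M\rangle\le CL^3 .
\label{mass}
\ee
This proves i).

The next task is to improve this bound. For the sticky pile we assume from
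here on the range of $L$ in iii). Put
\[
\ell=\e^{-1/2},\qquad \kappa=L/\ell,\qquad H=\max_xh(x).
\]
A {\it defect} is a site with $h\ne1$. At the end of a run, call $x$
{\it pinned} if $h(x)\ge2$ and $(x,W_n(x))$ is a mark. Call it a {\it peak} if it
has received nothing since its last toppling.

\stmt{1}{If every site of the sticky pile has toppled in the run, then every
defect is pinned or is a peak, and there is a pinned site between any two
peaks.}

A defect that has received a grain since its last toppling has height at
least 2, so it has stuck and is pinned. Between two peaks, take the site whose
last toppling was earliest. Both its neighbors toppled later, so it is such
a defect.

\stmt{2}{Let $y\ge1$ be polynomial. In the sticky steady state, on the event
$H\le y$, the number of defects in any interval of $\ell$ sites is $\prec y$.}

We sum over final configurations, as in \cite{hrr}. Take a run so long that
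every site topples, and fix $h_0$ and the additions. If the interval has
exactly $k\ge1$ pinned sites, it has at most $k+1$ other defects. Their
positions and heights can be chosen in at most $\ell y\,(e\ell y/k)^{2k}$
ways. These data and two values of $W_n$ determine $W_n$ on the interval. By
(\ref{slope}) the two values have polynomially many possibilities.

Each choice requires $k$ specified points to be marks, which has probability
$\e^k$. The total probability is a polynomial factor times $(ey/k)^{2k}$. This
is negligible when summed over $k\ge\e^{-\eta}y$.

\stmt{3}{Suppose that no interval of $\ell$ sites initially has more than
$Z\ge1$ zeros. Then, outside a negligible event, every site of the sticky pile
receives a grain in a run of $\e^{-\eta}\kappa Z$ avalanches.}

Suppose that $x$ receives none, and by symmetry that $x\le(L+1)/2$. Then
$U(x)=U(x+1)=0$. Put $r=\ell/10$ and $S=2Z+\e^{-\eta/2}$. The sum of $F(w,j)$
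over $x<w\le x+2r$ and $0\le j\le2rS$ has mean at most $S/20$. Outside a
negligible event it is at most $S/4$.

Use $\Delta U=h_n-h_0-a$ and (\ref{gain}). Induction on $z$, for
$x<z\le x+2r$, gives $U(z)\le2rS$ and
\[
U(z+1)-U(z)\le S-\sum_{x<w\le z}a(w).
\]
Sum this over $z$. Since $U\ge0$, at most $2S$ grains were added in
$(x,x+r]$. But this number is binomial with mean $\e^{-\eta}Z/10\gg S$, so the
event is negligible.

\stmt{4}{In a sticky run with polynomial $n\ge q_0$, let $v(x)$ be the number of
avalanches so far that have reached $x$. After each avalanche,
\[
h(x)-\max\{h_0(x)-v(x)/2,\,0\}\prec1+\sqrt{\e nL}+\e^2nL .
\]}

By (\ref{upper}), the number of rounds of $x$ is $\prec nL$. Let $Y'=Y+1/2$ in
one-sided rounds, and $Y'=Y$ in two-sided ones. For $0\le\theta\le1$, the
conditional mean of $e^{\theta Y'}$ is at most 1 in a one-sided round. By
(\ref{drift}) it is at most $\exp(2\e^2\theta+C\e\theta^2)$ in a two-sided round.

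Take $\theta=\min\{1,(\e m)^{-1/2}\}$ and apply Markov's inequality. Over any
stretch of at most $m$ rounds begun at positive heights, we get
$\sum Y'\prec1+\sqrt{\e m}+\e^2m$. Apply this to the stretch after the last round
begun at height zero, which left $h(x)\le2$. If there is no such round, apply it
to all rounds. This proves the claim.

\stmt{5}{In the sticky steady state $H\prec1$. The number of defects and $q$ are
both $\prec\kappa$.}

Let $y\ge\e^{-\eta}$ be polynomial, with $\eta<1/400$. Put $Z=\min(y,\ell)$ and
$n=\e^{-3\eta}\kappa yZ$, and consider a steady-state run on the event
$H_0\le y$. By Claim 2, $q_0\prec\kappa yZ$, so $q_0\le n$. Since
$L\le\e^{-11/16}$,
\[
\e nL\le\e^{1/8-3\eta}y^2,\qquad \e^2nL\le\e^{5/8-3\eta}y .
\]
The error in Claim 4 is thus $\prec1+\e^{1/16-3\eta}y$, and $H\le2y$ after
every avalanche of the run.

Claims 2 and 3 now show that every site is reached in each block of
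$\e^{-2\eta}\kappa Z$ avalanches. So $v(x)\ge2y$ at the end, and Claim 4 gives
$H_n\le\e^{-\eta}+\e^{1/20}y$. By stationarity, up to a negligible term,
\[
\Prob(H>\e^{-\eta}+\e^{1/20}y)\le\Prob(H>y).
\]
For any $D$, Eq.~(\ref{mass}) gives $\Prob(H>\e^{-D-3})\le\e^D$. Starting from
this value of $y$, a number of iterations depending only on $D$ brings $y$
below $2\e^{-\eta}$. So $H\prec1$, and the rest follows from Claim 2.

Call a stick at height 3 or more a {\it high stick}.

\stmt{6}{Suppose that $q\prec R$ in the sticky steady state, with $R\ge1$
polynomial, and take a steady-state run with $n=\e^{-\eta}R$. Outside a
negligible event, a site with no stick in the run ends with $h\le1$, and a site
with no high stick ends with $h\le2$. The number of high sticks is
$\prec1+\e Ln^2$, and the probability that there is one is at most $C\e Ln^2$.}

Apply (\ref{lower}) to blocks of $\e^{-\eta/2}R$ avalanches. Every site topples
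in each block, and so receives more than $H_0$ singles. These drain it as
stated. By (\ref{energy}), at most $4Ln^2$ topplings start from height 3 or
more. Each trial at such a height sticks independently with probability $\e$,
which gives the last two assertions.

Taking $R=\kappa$, we find that $X=\sum_x\max(h(x)-2,0)$ satisfies
$X\prec1+\e^2L^3$. We can now bound the mass.

\stmt{7}{In the sticky steady state $q\prec Q$, where $Q=\e^{7/8-3b/2}$.}

Call two sites of height at least 2 a {\it link} if all sites between them
have height 1. Consecutive sites of height at least 2 that are not a link have
a zero between them. So
\be
q\le3+X+(\text{number of links}).
\label{links}
\ee

Take a steady-state run with $n=\e^{-\eta}\kappa$, and fix $h_0$ and the
additions. Every site topples, and $U\le J=\e^{-2\eta}\kappa L$. Call a site
{\it suspect} if it has a mark with $0\le j\le J$. This has probability at most
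$2\e J$. By Claim 6, every site of final height at least 2 is suspect.

By Claim 1, at least one end of each link is pinned. If both are, the link
gives a {\it pair}: two marks on one line. Otherwise one end is a peak, and the
next defect beyond it, if there is one, is pinned. These three sites give a
{\it triple}: a point over a suspect site, joined by lines to a mark on each
side.

Put $S=\e^{-\eta}$ and $r=\e^{2\eta-7/8}L^{-1/2}$. A {\it window} consists of
$r$ consecutive sites and a line $\lambda$. It contains the pairs and triples
over these sites whose points are within vertical distance $Sr$ of $\lambda$,
and whose slopes are within $S$ of its slope. The mean numbers of pairs and
triples in a window are at most
\[
9S^2r^3\e^2\le1\qquad\text{and}\qquad54S^3r^4\e^3J\le1 .
\]
Pairs and triples on disjoint sets of sites occur independently. So a window
contains $k$ disjoint ones with probability at most $2^k/k!$. By (\ref{slope}),
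only polynomially many windows have a line that agrees with $W_n$ on a bond.
We may therefore assume that none of them contains $S^{1/2}$ disjoint ones.

Cut the chain into pieces from left to right, ending a piece as soon as its
length reaches $r$ or its charge reaches $S/2$. Every piece has charge at least
$-1$, so there are at most $2q/S+2L/r+1$ pieces. As $H\le S/2$, the profile over
each piece lies in the window given by the bond entering that piece.

Apart from at most two at each end, every link in a piece gives a pair or a
triple inside the piece, and every fourth link gives a disjoint one. So at most
$5S^{1/2}$ links start in each piece. Inserting this in (\ref{links}),
\[
q\le3+X+10S^{-1/2}q+CS^{1/2}(1+L/r).
\]
Since $\eta$ is arbitrary, $q\prec1+\e^2L^3+\e^{7/8}L^{3/2}\le3Q$.

The same argument gives the upper bound in ii). After a long Oslo run,
$X=0$ and every site of height 2 is pinned. Only pairs occur, and we may take
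$r=\e^{\eta-2/3}$. This gives $q\prec1+L\e^{2/3}$ for any polynomial $L$.

For the lower bound in ii) we construct a stable function, in the spirit of
\cite{dds}. Since $q\ge1$, we may assume $L\e^{2/3}\ge\e^{-2\eta}$. Take a long
steady-state Oslo run. Put $r=\e^{-2/3-\eta}$, and cut $[0,L+1]$ into
$k=\lfloor(L+1)/r\rfloor$ stretches with lengths between $r$ and $2r$.

Let $\Gamma$ be a line on each stretch, with its slope rising by one at each
junction. By an integer shift and tilt, place both its end values in
$[r,r+L+1]$. Then $\Gamma\le-kL/C$ at the middle of the chain.

Over the middle third of each stretch, look for two marks on a line parallel
to $\Gamma$ and within $r/10$ of it. There are at least $r/10$ such lines, and
each succeeds independently with probability at least $(\e r)^2/C$. The
probability of failure is at most $\exp(-\e^{-3\eta}/C)$, which is negligible.

Let $V$ follow the chosen line between its two marks, and extend the first
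and last lines to the sinks. If consecutive lines have slopes $m$ and $m+1$,
the chord between their adjacent marks has slope in $[m,m+1]$. So we can join
these marks by a segment of slope $m+1$ followed by one of slope $m$.

The resulting $V$ has convex corners only at marks, of size at most one. Also
$\Gamma-r/10\le V\le\Gamma+2r$, so $V$ is stable. By (\ref{lower}), $P\le V$ if
the run is long enough. Then (\ref{lap}) gives $W_n\le V$, and (\ref{slope})
gives $q_n\ge k/C$. This proves ii).

We now compare the two dynamics. Start both piles from the same heights, with
$H_0\le2$, and use the same additions and the same $F$. A site that reaches
height 2 from below topples in both piles or in neither. At height 3 it topples
in both, unless there is a high stick. So {\it the piles agree, step by step,
until there is a high stick or a site of height 2 receives a double}. Claim 6
controls the first event. The second depends on the timing of topplings, and
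we bound it in the Oslo pile.

Fix the marks and one avalanche of an Oslo run. Let $W_t$ be the profile
after $t$ steps of this avalanche. Until the end of the proof of Claim 8, we
draw obstacles and lines relative to this profile. The update is
\[
W_{t+1}(x)=W_t(x)+{\bf 1}\{\Delta W_t(x)\ge1+o\},
\]
where $o=1$ if $x$ sits on an obstacle and $o=0$ otherwise. This rule is
monotone: raising the profile or deleting obstacles cannot lower later
profiles.

An obstacle is {\it touched} if its site at some time sits on it with height
at least 2. Let $N$ be the number of obstacles touched in the avalanche. A
point $v$ over $x$ that is not an obstacle is {\it dangerous} if the following
happens when it is made one: it is first touched in this avalanche, with
$h(x)=2$, and the next arrival at $x$ is a double.

\stmt{8}{The number of dangerous points is at most $2\sum(h'-2)+N^2$, where the
sum is over the topplings of the avalanche, performed one at a time.}

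A {\it gap} of a line $\lambda$ is a maximal interval on which the profile
starts out at or below $\lambda$. A site can rise above $\lambda$ only when a
neighbor is already above it. So the sites of a gap that are not yet above
$\lambda$ form an interval, which loses at most one site from each end in a
step.

If a gap closes completely, its last site to rise above $\lambda$ does so with
both neighbors above $\lambda$. A toppling from height $h'$ has this property for
exactly $h'-2$ lines. So at most $\sum(h'-2)$ gaps close, counting all lines
together.

Let $v$ be dangerous, and let $t_0$ be the time at which it would first be
touched. Its {\it left line} passes through $W_{t_0}$ at $x-1$ and $x$, and its
{\it right line} through $W_{t_0}$ at $x$ and $x+1$. Their slopes differ by one.
With $v$ made an obstacle, let $T(v)$ be the time at which both neighbors of $x$
rise above these lines. The site $x$ topples next, which closes the gap of the
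left line containing $x$. By monotonicity this gap also closes without $v$.

Call the right line {\it free} if no touched obstacle lies on it to the right of
$x$, and similarly for the left line. We will show that each gap contains at
most one dangerous point which has that line as its left line and has a free
right line. The mirror statement then holds as well.

Suppose instead that $v'$ and $v$ are two such points, over $x'<x$. Subtract the
common left line from all profiles. The right lines become $\mu'(z)=z-x'$ and
$\mu(z)=z-x$. Write $W$ for the evolution with $v$ added, and $W'$ for the one
with $v'$ added.

Without either obstacle, $x$ and then $x'$ are right ends of the shrinking gap.
So at time $t_0$ we have $W\le0$ on $[x'-1,x]$. Also $W'\le W$ at that time,
because $v$ has had no effect yet.

In the evolution $W$, the site $x$ stays at level 0 until $T(v)$, so the gap
shrinks only from the left. Hence $x'-1$ rises above 0 at some time $t_1<T(v)$,
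before $x'$ does. Up to time $t_1$, adding $v'$ as well would change nothing. By
monotonicity, $x'-1$ is then above 0 in $W'$ too. Thus
\be
T(v')<T(v).
\label{left}
\ee

Now look to the right. For $t\ge t_0$, let $z_t$ be the largest $z\le L+1$ such
that $W_t=\mu$ on $[x,z]$. Let $t_2$ be the first time at which the site $z_t+1$
is above $\mu$. Before $t_2$ no site of $[x,z_t]$ topples, so $z_t$ does not
decrease, and $t_2<T(v)$. From time $t_2$ the sites $z_{t_2},z_{t_2}-1,\dots,x+1$
topple in consecutive steps. Indeed, an obstacle stopping them would be touched
and lie on $\mu$, and by monotonicity it would also be touched without $v$.
Therefore
\be
T(v)\le t_2+z_{t_2}-x .
\label{right}
\ee

For $t_0\le t\le t_2$, define a barrier on $[x',L+1]$ by
\[
B_t(z)=\min(z-x',\,z_t-x)\quad(x'\le z\le z_t),\qquad
B_t(z)=W_t(z)\quad(z\ge z_t).
\]
We show by induction that $W'_t\le B_t$. This holds at $t_0$. For $t<t_2$, we have
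$\Delta B_t\le0$ on $(x',z_t]$, since $W_t(z_t+1)\le z_t-x$. So the update leaves
$B_t$ unchanged there. To the right of $z_t$, it takes $B_t$ to $W_{t+1}$. In both
regions the result is at most $B_{t+1}$. Finally, $W'_t(x'+1)\le1$ means that
$t<T(v')$, so $W'_{t+1}(x')\le0$. Monotonicity completes the induction.

At time $t_2$, then, $W'\le\mu'$ on $[x',z_{t_2}]$. Until $T(v')$ this interval can
lose sites only from the right, one per step. With (\ref{right}), this gives
\[
T(v')\ge t_2+z_{t_2}-x'>T(v),
\]
which contradicts (\ref{left}).

So at most $2\sum(h'-2)$ dangerous points have a free line. Any other dangerous
point has a touched obstacle on each of its lines. The chord between these two
obstacles has slope strictly between the slopes of the lines. It therefore
determines both lines, and so the point. There are at most $N^2$ such points,
which proves Claim 8.

For the rest of the paper, put
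\[
n=\e^{-\eta}Q,\qquad \rho=\e^{19/4-7b-5\eta},
\]
with $\eta$ so small that $\rho\ll\e^c$.

\stmt{9}{Draw $h_0$ from the sticky steady state. With probability at least
$1-C\rho$, we have $H_0\le2$, and the sticky and Oslo runs from $h_0$ agree at
every step of $n$ avalanches.}

Apply Claim 6 with $R=Q$ to this run and to the preceding one. The probability
that $H_0>2$, or that there is a high stick, is at most $C\e Ln^2\le C\rho$.

Now fix the additions, and fix $h_0$ with $H_0\le2$ and $q_0\le n$. Call an
avalanche of the Oslo run {\it good} if it starts with at most $\e^{-\eta}\kappa$
sites of height 2. By Claim 5, all avalanches begun while the runs agree are
good.

Since first arrivals are singles, a site of height 2 can receive a double only
on a mark first touched in the same avalanche. For a given point, the
probability of this in a good avalanche is $\e/p$ times the probability that
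the point is dangerous in a good avalanche. So the probability that it happens
anywhere is at most $\e/p$ times the mean number of dangerous points in good
avalanches.

We sum Claim 8 over these avalanches. By (\ref{energy}), the first term
contributes at most $CLn^2$. An obstacle touched in an avalanche is either under
an initial site of height 2, or is a mark touched for the first time. By
(\ref{upper}), the number of marks ever touched is at most a binomial variable
with mean between 1 and $C\e nL^2$. Hence
\[
\Big\langle\sum_{\rm good}N^2\Big\rangle\le2n\e^{-2\eta}\kappa^2+C(\e nL^2)^2
\le C\e^{-2\eta}(\e nL^2)^2 .
\]
The required probability is at most
$C(\e Ln^2+\e^{3-2\eta}L^4n^2)\le C\rho$, which proves the claim.

To prove iii), it remains to show that the Oslo pile forgets its initial state
within these $n$ avalanches. Start a second Oslo run from an independent sample
$h_0'$ of its own steady state. Give it the same additions as the first run,
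except that the first addition site $y$ is replaced by
\[
y'\equiv y+(L+1)\big(W_0(1)-W_0'(1)\big)\pmod{L+1}.
\]
For at most one value of $y$ this gives $y'\equiv0$. In that case use the one
site not otherwise obtained, so that $y'$ is uniform. In all other cases
$P(1)-P'(1)$ is an integer, and hence $P-P'$ is an integer everywhere. We may then
give the two runs the same marks in the plane.

By ii), $q_0'$ and $q_n'$ are $\prec Q$. By Claim 7, the same is true of $q_0$
and, on the event of Claim 9, of $q_n$. Equations (\ref{slope}) and
(\ref{lower}) then put both final profiles strictly above both $P$ and $P'$ at all
sites $1,\dots,L$. In that region the two runs have the same obstacles. Each final
profile is therefore stable for the other run, and by (\ref{lap}) they are equal.

The sticky run and the second Oslo run both end in their steady states. So the
two steady states are within $C\rho+1/L$ in total variation, and $1/L\le\rho$.
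Couple them optimally, and apply Claim 9 once more. With probability at least
$1-C\rho$, the two stationary piles agree for $n$ whole avalanches. This proves
iii).

Finally we prove iv), using the argument of \cite{dhar90} for the Oslo pile.
Its addition operators commute and its steady state is unique, so each operator
preserves that state. Adding a grain at $x$ thus leaves $\langle W\rangle$
unchanged, and the mean number of topplings at $y$ is $G(x,y)$. For the sticky
pile the same balance holds after averaging over $x$. So the total numbers of
topplings $s$ and $s'$ in the two coupled stationary runs have equal means.

Let $E$ be the event that these runs differ. Since $s=s'$ outside $E$, we have
$\langle s{\bf 1}_E\rangle=\langle s'{\bf 1}_E\rangle$. By (\ref{upper}), $s'$ is
always polynomial, and $s'\le CnL^2$ outside a negligible event. Each site
receives on average $n/L$ additions, so
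\[
\sum_{x,y}|u(x,y)-G(x,y)|\le\frac Ln\big\langle(s+s'){\bf 1}_E\big\rangle
\le C\rho L^3 .
\]
This proves iv), and with it Eq.~(\ref{ratio}).

In summary, weak stickiness does drive the one-dimensional undirected pile
away from deterministic behavior, as argued in \cite{md02,md07}. However, the
crossover that follows is that of the Oslo model, over a range of $L/L_c$ that
grows without bound. This rules out a direct crossover to DP at $L_c$, and
supports the conclusion of \cite{bonachela,wall}.

The limits of the result should be kept in mind. It concerns the open chain,
and we have not treated bulk dissipation or higher dimensions. The bound
$19/28$ comes from our estimates, and we do not expect it to be sharp. At fixed
$\e$, events that break the abelian property do occur in large enough
avalanches, and we have not excluded a second crossover on such scales. Whether
these events are irrelevant at the Oslo fixed point is the question that remains.

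\end{document}
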